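\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ku}{\mathcal{K}\!u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\newtheorem{ThmInt}{Theorem}
\renewcommand{\theThmInt}{\Alph{ThmInt}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
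\newtheorem{Set}[Thm]{Setup}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Refined Derived Torelli Theorem]{A Short Proof of the Refined Derived Torelli Theorem for Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enriques surfaces, Kuznetsov components, spherical objects, Torelli theorem}
\subjclass[2020]{14F08, 14J28, 18G80}

\begin{abstract}
Li, Nuer, Stellari and Zhao showed that, in characteristic different from $2$, an Enriques surface is determined by the orthogonal complement of ten mutually orthogonal exceptional bundles, taken up to equivalence of Fourier--Mukai type. We give a short proof. The spherical objects of the complement are classified by splitting one distinguished triangle, and the equivalence is extended to the derived categories by taking one cone of kernels. The argument also covers their application to Artin--Mumford double solids.
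\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\K$ whose characteristic is not $2$. A smooth projective surface $X$ over $\K$ is called an \emph{Enriques surface} if $\omega_X$ has order two in the Picard group and $H^1(X,\cO_X)=0$. By the \emph{Derived Torelli Theorem} of Bridgeland--Maciocia \cite{BM} and Honigs--Lieblich--Tirabassi \cite{HLT}, such a surface can be recovered from its bounded derived category of coherent sheaves $\Db(X)$.

One can often do with a smaller category. Zube \cite{Zu} observed that a general Enriques surface carries a collection $\cL=\{L_1,\dots,L_{10}\}$ of line bundles with
\begin{equation}\label{cond}\tag{$\star$}
\RHom(L_i,L_j)\cong\K^{\delta_{ij}}.
\end{equation}
The right orthogonal $\Ku(X,\cL):=\langle\cL\rangle^\perp\subseteq\Db(X)$ of a collection satisfying \eqref{cond} is known as a \emph{Kuznetsov component}. The purpose of this paper is to give a short proof of the following theorem of Li, Nuer, Stellari and Zhao.

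\begin{ThmInt}[\cite{LNSZ}]\label{thm:A}
Let $X$ and $X'$ be Enriques surfaces over $\K$. Let $\cL\subset\Db(X)$ and $\cL'\subset\Db(X')$ be finite collections satisfying \eqref{cond}, for instance collections of ten vector bundles. If there is an exact equivalence $\Ku(X,\cL)\xrightarrow{\sim}\Ku(X',\cL')$ of Fourier--Mukai type, then $X\cong X'$.
\end{ThmInt}

We keep the plan of \cite{LNSZ}. Each $L_i$ projects to a $3$-spherical object $S_i$ of $\cK=\Ku(X,\cL)$. One shows that there are no others up to shift, uses this to extend the equivalence to the derived categories, and applies the Derived Torelli Theorem. The work in \cite{LNSZ} lies in the classification and in the extension, and we replace both arguments.

\smallskip
\noindent\emph{The classification.} Given a $3$-spherical object $F$, the proof of \cite[Proposition 4.10]{LNSZ} determines the spaces $\RHom(F,L_i)$, builds an auxiliary cone, shows that it is exceptional, and identifies it by proving that a series of compositions do not vanish. We note instead that the Serre functor of $\cK$ fits in a triangle
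\[
\sS_\cK^2F\longrightarrow F[4]\longrightarrow(\text{a direct sum of shifts of the }S_i).
\]
If $F$ is $3$-spherical, the first arrow goes from $F[6]$ to $F[4]$, so it is zero. Thus $F$ is a summand of a sum of shifts of the $S_i$, and hence is one of them (Proposition \ref{prop:class}).

\smallskip
\noindent\emph{The extension.} In \cite{LNSZ} the $L_i$ are added one at a time. At each step the new functor has to be compatible with the morphisms from $\cK$ to $L_i$, which requires a gluing criterion and a diagram chase with counits of adjunction \cite[Lemma 2.1, Propositions 2.4 and 2.5]{LNSZ}. We add all the $L_i$ with one cone, and we compute the resulting functor on $L_i\otimes\omega_X$ as well as on $L_i$. There are no morphisms from $L_i$ to $\cK$, and none from $\cK$ to $L_i\otimes\omega_X$. These two vanishings give full faithfulness with no compatibility to check (Proposition \ref{prop:ext}).

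\smallskip
As in \cite{LNSZ}, the same argument proves a conjecture of Ingalls and Kuznetsov \cite[Conjecture 4.2]{IK}, which was first settled by Hosono and Takagi. The notation is recalled in Section \ref{subsec:AM}.

\begin{ThmInt}[\cite{HT,LNSZ}]\label{thm:B}
Let $Y$ be a general Artin--Mumford quartic double solid, $Y'$ its blow-up at the ten nodes, and $X$ the associated Enriques surface. Then $\Db(X)$ and $\cA_{Y'}$ are related by an equivalence of Fourier--Mukai type.
\end{ThmInt}

Theorem \ref{thm:A} is one of the categorical Torelli theorems that followed the case of cubic threefolds \cite{BMMS}; these are surveyed in \cite{PS}. Li, Stellari and Zhao \cite{LSZ} extended it to certain non-orthogonal collections, which we do not consider, by combining the extension result of \cite{LNSZ} with a harder classification. The preprint \cite{MST} studies the question infinitesimally, through Hochschild cohomology.

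The objects $S_i$, the statements of our intermediate results, and the idea of correcting a kernel by an exterior product all come from \cite{LNSZ}, although no result of that paper is used without proof. The triangle displayed above is an elementary instance of a principle of Kuznetsov and Perry \cite{KP}, who express powers of the Serre functors of residual categories through spherical twists. What we contribute is the use of its splitting for the classification, and the direct proof of the extension. Apart from standard facts on semiorthogonal decompositions and Fourier--Mukai functors, the only input for Theorem \ref{thm:A} is the Derived Torelli Theorem, used exactly as in \cite{LNSZ,LSZ} (see Remark \ref{rem:DT}).

\section{Two semiorthogonal decompositions and an extension result}\label{sec:ext}

This section fixes the notation and gives a criterion for extending an equivalence across an orthogonal exceptional collection.

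\subsection{Preliminaries}\label{subsec:prelim}
We refer to \cite[Chapters 1 and 5]{Huy} for background. Categories and functors are $\K$-linear, functors are exact, and subcategories are strictly full. We regard $\RHom(A,B)$ as the graded vector space $\bigoplus_p\Hom(A,B[p])[-p]$. A triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. An admissible subcategory of a category with a Serre functor again has a Serre functor \cite{BK}.

\begin{Set}\label{setup}
Let $Z$ be a smooth projective variety and $\cA\subseteq\Db(Z)$ an admissible subcategory, with Serre functor $\sS$. Let $L_1,\dots,L_N\in\cA$ satisfy \eqref{cond}, and put
\[
\cK:=\{A\in\cA:\RHom(L_i,A)=0\text{ for all }i\}.
\]
\end{Set}

For Theorem \ref{thm:A} only the case $\cA=\Db(Z)$ is needed.

The objects $\sS L_i$ also satisfy \eqref{cond}. Serre duality gives $\RHom(E,\sS L_i)^\vee\cong\RHom(L_i,E)$ for $E\in\cA$, so $\cK$ is their left orthogonal. We therefore have two semiorthogonal decompositions
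\begin{equation}\label{eq:sod}
\cA=\langle\cK,L_1,\dots,L_N\rangle=\langle\sS L_1,\dots,\sS L_N,\cK\rangle.
\end{equation}
In particular $\cK$ is admissible. Let $\pi\colon\Db(Z)\to\cK$ be the \emph{right} adjoint of the inclusion. It is the identity on $\cK$, and $\pi\sS L_i=0$. For $E\in\cA$, the triangle given by the second decomposition is the coevaluation triangle
\begin{equation}\label{eq:proj}
\pi E\longrightarrow E\longrightarrow\bigoplus_{i}\RHom(L_i,E)\otimes\sS L_i.
\end{equation}
We set $S_i:=\pi L_i$. For $E=L_i$ the triangle becomes
\begin{equation}\label{eq:Si}
S_i\longrightarrow L_i\longrightarrow\sS L_i.
\end{equation}
For $A,B\in\cK$ we have $\Hom(A,B)^\vee\cong\Hom(B,\sS A)\cong\Hom(B,\pi\sS A)$. Hence the Serre functor of $\cK$ is
\begin{equation}\label{eq:serre}
\sS_\cK=\pi\sS|_\cK.
\end{equation}

\subsection{Extending an equivalence}\label{subsec:ext}
Let $Z'$ be another smooth projective variety. The \emph{Fourier--Mukai functor} with kernel $\cE\in\Db(Z\times Z')$ is $\Phi_\cE:=p_{2*}(\cE\otimes p_1^*(-))$, where all operations are derived. A functor between admissible subcategories of $\Db(Z)$ and $\Db(Z')$ is \emph{of Fourier--Mukai type} if it is isomorphic to the restriction of some $\Phi_\cE$.

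Adjoints and compositions of Fourier--Mukai functors are Fourier--Mukai functors \cite[Propositions 5.9 and 5.10]{Huy}. So are the projection functors of a semiorthogonal decomposition of $\Db(Z)$ \cite[Theorem 7.1]{Kuz}, and in particular $\pi$. (When $\cA=\Db(Z)$ this is elementary: as an endofunctor of $\Db(Z)$, $\pi$ is right adjoint to the left mutation through the $L_i$, whose kernel is the cone of $\bigoplus_iL_i^\vee\boxtimes L_i\to\cO_\Delta$.)

From now on, primes refer to a second set of data as in Setup \ref{setup}.

\begin{Prop}\label{prop:ext}
Assume that $N=N'$, and let $\sF\colon\cK\to\cK'$ be an equivalence of Fourier--Mukai type with $\sF(S_i)\cong S'_i$ for all $i$. Then there is an equivalence $\Psi\colon\cA\to\cA'$ of Fourier--Mukai type with $\Psi|_\cK\cong\sF$ and $\Psi(L_i)\cong L'_i$ for all $i$.
\end{Prop}

\begin{proof}
Choose a kernel $\cE$ with $\Phi_\cE\cong\sF\pi$, so that $\Phi_\cE(L_i)\cong S'_i$. Put $M_i:=\sS'L'_i[-1]$. Rotating \eqref{eq:Si} for $L'_i$, we get a morphism $u_i\colon M_i\to\Phi_\cE(L_i)$ with cone $L'_i$.

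The kernel $L_i^\vee\boxtimes M_i$ defines the functor $\RHom(L_i,-)\otimes M_i$, whose value on $L_i$ is $\K\id_{L_i}\otimes M_i=M_i$. The adjunction isomorphism
\[
\Hom(L_i^\vee\boxtimes M_i,\cE)\cong\Hom(p_2^*M_i,\cE\otimes p_1^*L_i)\cong\Hom(M_i,\Phi_\cE(L_i))
\]
sends a morphism of kernels to its value on $L_i$. Let $v_i$ be the morphism corresponding to $u_i$, and define
\[
\cG:=\Cone\Big(\bigoplus_iL_i^\vee\boxtimes M_i\xrightarrow{\ (v_i)\ }\cE\Big),\qquad\Psi:=\Phi_\cG|_\cA.
\]
For $E\in\cA$ we obtain a distinguished triangle, natural in $E$,
\[
\bigoplus_i\RHom(L_i,E)\otimes M_i\longrightarrow\sF(\pi E)\longrightarrow\Psi(E).
\]
If $E\in\cK$, the first term vanishes. If $E=L_j$, the first arrow is $u_j$. If $E=\sS L_j$, the middle term vanishes, and the first term is $M_j$ by Serre duality. Therefore
\begin{equation}\label{eq:values}
\Psi|_\cK\cong\sF,\qquad\Psi(L_j)\cong L'_j,\qquad\Psi(\sS L_j)\cong\sS'L'_j.
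\end{equation}
In particular $\Psi(\cA)\subseteq\cA'$.

We claim that the map $\RHom(A,B)\to\RHom(\Psi A,\Psi B)$ is bijective for all $A,B\in\cA$. By the five lemma, it suffices to let $A$ run through a class of generators of $\cA$ and, for each such $A$, to let $B$ run through a class of generators which may depend on $A$. We take these classes from \eqref{eq:sod} and apply \eqref{eq:values}.
\begin{itemize}
\item Let $A\in\cK$, and use the second decomposition for $B$. If $B\in\cK$, the map is bijective because $\sF$ is fully faithful. If $B=\sS L_j$, both sides vanish.
\item Let $A=L_i$, and use the first decomposition for $B$. If $B\in\cK$, or if $B=L_j$ with $j\neq i$, both sides vanish. If $B=L_i$, both sides are spanned by the identity, which $\Psi$ preserves.
\end{itemize}
So $\Psi$ is fully faithful. Its essential image is then a triangulated subcategory containing $\cK'$ and all the $L'_j$, hence is $\cA'$.
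\end{proof}

\section{The geometric input}\label{sec:geometry}

Here we state the known geometric results to which Theorems \ref{thm:A} and \ref{thm:B} will be reduced.

\subsection{Enriques surfaces}\label{subsec:Enriques}
If $X$ is an Enriques surface, the Serre functor of $\Db(X)$ is $\sS=(-)\otimes\omega_X[2]$, and so $\sS^2\cong[4]$. The only other fact we need is the Derived Torelli Theorem.

\begin{Thm}[{\cite[Proposition 6.1]{BM}, \cite[Theorem 1.1]{HLT}}]\label{thm:DT}
Two Enriques surfaces over $\K$ with equivalent bounded derived categories are isomorphic.
\end{Thm}

\begin{Rem}\label{rem:DT}
Theorem \ref{thm:A} itself contains a case of Theorem \ref{thm:DT}, even when it is stated only for ten vector bundles. Suppose that $X$ carries such bundles $L_i$ and that $\Phi\colon\Db(X)\to\Db(X')$ is an equivalence with locally free kernel. For a sufficiently ample line bundle $H$, the objects $\Phi(L_i\otimes H)$ are vector bundles satisfying \eqref{cond}, and $\Phi$ identifies the Kuznetsov components of $\{L_i\otimes H\}$ and $\{\Phi(L_i\otimes H)\}$.
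\end{Rem}

\subsection{Artin--Mumford double solids}\label{subsec:AM}
This subsection is used only for Theorem \ref{thm:B}. The singular members of a general web of quadric surfaces form a quartic surface in $\mathbb{P}^3$ with ten nodes. The double cover $Y\to\mathbb{P}^3$ branched along this quartic is a \emph{general Artin--Mumford quartic double solid}. The minimal resolution of the quartic is a K3 surface with a natural free involution, whose quotient is the \emph{associated Enriques surface} $X$.

Let $Y'$ be the blow-up of $Y$ at its nodes, $e_1,\dots,e_{10}$ the exceptional divisors, and $h$ the pull-back of the hyperplane class. One sets
\[
\cA_{Y'}:=\langle\cO_{Y'}(-h),\cO_{Y'}(-e_1),\dots,\cO_{Y'}(-e_{10}),\cO_{Y'}\rangle^\perp\subseteq\Db(Y').
\]

\begin{Thm}[{\cite[Corollary 3.8, Lemma 3.12, Theorem 4.3]{IK}}]\label{thm:IK}
The subcategory $\cA_{Y'}$ is admissible and its Serre functor satisfies $\sS^2\cong[4]$. There are collections $\cL=\{L_1,\dots,L_{10}\}$ in $\Db(X)$ and $\{G_1,\dots,G_{10}\}$ in $\cA_{Y'}$, both satisfying \eqref{cond}, and an equivalence of Fourier--Mukai type between $\Ku(X,\cL)$ and the right orthogonal of the $G_i$ in $\cA_{Y'}$.
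\end{Thm}

\section{Spherical objects in the orthogonal complement}\label{sec:spherical}

We now show that the $S_i$ can be recognized inside $\cK$. Throughout this section we work in Setup \ref{setup} and assume that
\begin{equation}\label{eq:enriques}
\sS^2\cong[d]\qquad\text{for some integer }d\geq3.
\end{equation}
In the language of \cite{LNSZ}, $\cA$ is a $\frac d2$-Enriques category. Both applications have $d=4$.

\begin{Def}[\cite{ST}]
An object $F\in\cK$ is \emph{$n$-spherical} if $\RHom(F,F)\cong\K\oplus\K[-n]$ and $\sS_\cK F\cong F[n]$.
\end{Def}

Apply $\pi\sS$ to \eqref{eq:proj}. By \eqref{eq:serre} and \eqref{eq:enriques}, we get for every $E\in\cA$ a distinguished triangle
\begin{equation}\label{eq:key}
\sS_\cK\pi E\longrightarrow\pi\sS E\longrightarrow\bigoplus_i\RHom(L_i,E)\otimes S_i[d].
\end{equation}
Taking $E=L_i$ will show that the $S_i$ are spherical, by essentially the computation in \cite[Lemma 4.8]{LNSZ} and \cite[Section 2.1]{LSZ}. Taking $E=\sS F$ will show that there are no other spherical objects $F$.

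\begin{Lem}\label{lem:sph}
Each $S_i$ is $(d-1)$-spherical, and $\RHom(S_i,S_j)=0$ for $i\neq j$.
\end{Lem}

\begin{proof}
For $E=L_i$ the middle term of \eqref{eq:key} vanishes, so $\sS_\cK S_i\cong S_i[d-1]$. Next, adjunction and Serre duality give
\[
\RHom(S_i,L_j)\cong\RHom(S_i,S_j),\qquad\RHom(\sS L_i,L_j)\cong\RHom(L_j,L_i[d])^\vee\cong\K^{\delta_{ij}}[-d].
\]
Thus $\RHom(-,L_j)$ turns \eqref{eq:Si} into a triangle $\K^{\delta_{ij}}[-d]\to\K^{\delta_{ij}}\to\RHom(S_i,S_j)$. Its first arrow is zero for degree reasons, so $\RHom(S_i,S_j)\cong\K^{\delta_{ij}}\oplus\K^{\delta_{ij}}[1-d]$.
\end{proof}

\begin{Prop}\label{prop:class}
Every $(d-1)$-spherical object $F\in\cK$ is isomorphic to a shift of some $S_i$.
\end{Prop}

\begin{proof}
For $E=\sS F$ we have $\pi E=\sS_\cK F$ and $\pi\sS E\cong F[d]$. Since $\sS_\cK^2F\cong F[2d-2]$, the triangle \eqref{eq:key} reads
\[
F[2d-2]\longrightarrow F[d]\longrightarrow\bigoplus_i\RHom(L_i,\sS F)\otimes S_i[d].
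\]
The first arrow lies in $\Hom(F,F[2-d])$, which is zero because $2-d<0$. So the second arrow is a split monomorphism, and $\id_F$ is a finite sum of compositions of the form $F\to S_i[k]\to F$. One of these is non-zero, and hence invertible, since $\Hom(F,F)=\K$. Thus $F$ is a direct summand of some $S_i[k]$. As $\Hom(S_i,S_i)=\K$ by Lemma \ref{lem:sph}, we conclude that $F\cong S_i[k]$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Both theorems are special cases of one statement, which corresponds to \cite[Theorem 5.1]{LNSZ}.

\subsection{The general statement}

\begin{Thm}\label{thm:gen}
Consider two sets of data as in Setup \ref{setup}, both satisfying \eqref{eq:enriques} with the same $d$. Let $\sF\colon\cK\to\cK'$ be an equivalence of Fourier--Mukai type. Then $N=N'$, and $\sF$ extends to an equivalence $\cA\to\cA'$ of Fourier--Mukai type which sends the $L_i$ to the $L'_i$, up to order and shifts.
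\end{Thm}

\begin{proof}
An equivalence commutes with Serre functors \cite[Lemma 1.30]{Huy}. So $\sF$ induces a bijection between the $(d-1)$-spherical objects of $\cK$ and those of $\cK'$, taken up to isomorphism and shift. By Lemma \ref{lem:sph} and Proposition \ref{prop:class}, these are listed without repetition by $S_1,\dots,S_N$ and by $S'_1,\dots,S'_{N'}$. Hence $N=N'$, and $\sF(S_i)\cong S'_{\sigma(i)}[k_i]$ for a permutation $\sigma$ and integers $k_i$.

Replace $L'_i$ by $L'_{\sigma(i)}[k_i]$. This preserves \eqref{cond} and does not change $\cK'$ or $\pi'$. Now $\sF(S_i)\cong\pi'L'_i=S'_i$ for all $i$, and Proposition \ref{prop:ext} applies.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

For Theorem \ref{thm:A}, take $\cA=\Db(X)$ and $\cA'=\Db(X')$ with the collections $\cL$ and $\cL'$. By Section \ref{subsec:Enriques}, condition \eqref{eq:enriques} holds with $d=4$. Theorem \ref{thm:gen} gives $\Db(X)\cong\Db(X')$, and Theorem \ref{thm:DT} gives $X\cong X'$.

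For Theorem \ref{thm:B}, apply Theorem \ref{thm:gen} to $\Db(X)$ and $\cA_{Y'}$, with $d=4$ and with the collections and the equivalence of Theorem \ref{thm:IK}. The resulting equivalence extends that of Ingalls and Kuznetsov, and it matches the $L_i$ with the $G_i$ up to order and shifts.\qed

\end{document}
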